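\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\lc}{\lambda_{\mathrm{c}}}
\newcommand{\ltr}{\lambda_{\mathrm{t}}}

\title{A short proof of space--time percolation\\ and detection by mobile nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nodes start from a Poisson point process of intensity $\lambda$ in $\R^d$,
follow independent Brownian motions, and detect everything within distance
$r$. Stauffer proved that for large $\lambda$ even a target that knows the
future and has no speed limit is almost surely detected. He deduced this from
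a percolation theorem for increasing events in space and time. We give a short
proof of both results. A long path of bad cells contains a sparse set of cells
from a small deterministic list. On a sparse set, the cells become independent
once each of them ignores the nodes already seen by an earlier one. A union
bound finishes the proof. The argument also gives the exact order of the
exponent in the tail bounds: $\sqrt t$ for $d=1$, $t/\log t$ for $d=2$ and $t$
for $d\ge3$.
\end{abstract}

\section{Introduction}\label{secintro}

Place \emph{nodes} in $\R^d$ according to a Poisson point process $\Pi_0$ of
intensity $\lambda>0$, and run an independent standard Brownian motion from
each of them. Write $\Pi_s$ for their positions at time $s\ge0$. The paths of
the nodes form a Poisson point process on $C([0,\infty),\R^d)$ with intensity
measure $\lambda\int\PP_x\,dx$, where $\PP_x$ is the law of Brownian motion
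started at $x$. In particular, the system is stationary in time. Given $r>0$,
a point is \emph{detected} at time $s$ if it is at distance at most $r$ from
$\Pi_s$. The remaining points form the \emph{vacant region} $V_s$.

All our tail bounds are expressed through the function
\[
\Psi(t)=\begin{cases}
\sqrt t, & d=1,\\
t/\log t, & d=2,\\
t, & d\ge3.
\end{cases}
\]

\subsection*{Detection time}

A target starts at the origin and tries to remain in the vacant region. It may
follow any continuous function, chosen with full knowledge of the paths of the
nodes. Its chance of surviving until time $t$ is
\[
\rho_t(\lambda)=\PP\bigl(\exists\text{ a continuous }\xi\text{ with }\xi(0)=0
\text{ and }\xi(s)\in V_s\text{ for all }s\in[0,t]\bigr),
\]
and we put $\rho(\lambda)=\lim_{t\to\infty}\rho_t(\lambda)$. Almost surely,
only finitely many nodes visit a bounded set in bounded time, so
$\{(x,s):x\in V_s\}$ is open in $\R^d\times[0,\infty)$. It is therefore enough
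to consider countably many piecewise linear $\xi$, and the event above is
measurable.

Let $\lc$ be the supremum of the intensities for which the origin lies in an
unbounded component of $V_0$ with positive probability. It is positive for
$d\ge2$; see, for example, \cite{Penrose}.

\begin{theorem}\label{thmdetection}
Let $d\ge2$ and $r>0$. There is $\ltr\in[\lc,\infty)$ such that
$\rho(\lambda)>0$ for $\lambda<\ltr$ and $\rho(\lambda)=0$ for $\lambda>\ltr$.
Moreover, there are $\ltr'\ge\ltr$ and $c,t_0>0$, depending only on $d$ and
$r$, such that
\begin{equation}\label{eqdetection}
\rho_t(\lambda)\le\exp\bigl(-c\lambda\Psi(t)\bigr)
\qquad\text{for all }\lambda>\ltr'\text{ and }t\ge t_0.
\end{equation}
\end{theorem}

\begin{remark}\label{remsharp}
(i) This is Theorem~1.1 of Stauffer~\cite{Stauffer}, with a sharper bound for
$d=2$, where the exponent in~\cite{Stauffer} is $t$ divided by a higher power
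of $\log t$.

(ii) The exponent in~\eqref{eqdetection} is optimal up to the constant. A
target that stays at the origin survives until time $t$ with probability
$e^{-\lambda v(t)}$, where $v(t)$ is the expected volume of the Wiener sausage
of radius $r$, and $v(t)$ has order $\Psi(t)$ for every $d\ge1$;
see~\cite{KKP,PSSS}.
\end{remark}

\subsection*{Space--time percolation}

Fix $\ell,\beta>0$. For $z=(i,\tau)\in\Z^d\times\Z_+$, the \emph{cell} $z$ is
the product of the cube $\ell i+[0,\ell]^d$ and the time interval
$[\tau\beta,(\tau+1)\beta]$. We write $\|\cdot\|$ for the maximum norm. A
\emph{path} in $\Z^{d+1}$ is a finite sequence in which consecutive points
$z,z'$ satisfy $\|z-z'\|\le1$. When some of the cells have been declared
\emph{bad}, the \emph{bad cluster} $K$ of the origin consists of the cells
reached from $(0,0)$ by paths all of whose cells are bad.

\begin{theorem}\label{thmdensity}
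Let $d\ge1$, $\varepsilon\in(0,1)$ and $\ell,\beta>0$. Declare $(i,\tau)$ bad
if its cube holds fewer than $(1-\varepsilon)\lambda\ell^d$ nodes at time
$\tau\beta$. There are $c,\lambda_0,t_0>0$ such that, for $\lambda>\lambda_0$
and $t>t_0$,
\[
\PP\bigl(\text{some cell of $K$ is not contained in }(-t,t)^d\times[0,t/2)\bigr)
\le\exp\bigl(-c\lambda\Psi(t)\bigr).
\]
\end{theorem}

This is Theorem~1.2 of~\cite{Stauffer}, with the logarithmic losses for
$d\le2$ removed. The exponent is again optimal: the event occurs if no node
visits $[0,\ell]^d$ by time $t$, so Remark~\ref{remsharp}(ii) applies. Both
theorems come from Theorem~\ref{thmgeneral} below, which treats arbitrary
increasing local events and contains Theorem~3.1 of~\cite{Stauffer}.

\subsection*{Proof overview}

Two cells are dependent only because they may see the same node. A node seen
by $z$ was seen by an earlier cell $z'$ with probability at most of order
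$\|z-z'\|^{-d/2}$. Call a set of cells sparse if these numbers have a small
sum at each of its cells. In a sparse set, each cell can afford to discard all
nodes seen by earlier cells of the set. What remains is an exactly independent
collection of Poisson point processes. So $N$ sparse cells are all bad with
probability at most $e^{-\alpha N}$, where $\alpha$ is large.

The rest is deterministic. We construct a list of at most $e^{CN}$ sparse
sets, each with $N\ge c\Psi(R)$ points, such that every path from the origin
to distance $R$ contains one of them. The construction repeats a single step:
cut the path by concentric shells, and use the previous list inside each
shell. The union bound over the list is $e^{(C-\alpha)N}$.

\subsection*{Related work}

The model goes back to van den Berg, Meester and White~\cite{BMW}. Targets
that move independently of the nodes were studied in~\cite{KKP,PSSS}, and
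lattice models with a clairvoyant target of bounded speed
in~\cite{SidStauffer,BT,PM}.

The proof in~\cite{Stauffer} is a multi-scale analysis, related to that of
Kesten and Sidoravicius~\cite{KS}. It controls the density of nodes in cells
of every scale, passes from one scale to the next by a mixing coupling that
extends those of~\cite{SinStauffer,PSSS}, and then counts paths made of cells
of different scales. Gracar and Stauffer~\cite{GS} developed the method into a
Lipschitz surface theorem for Poisson random walks. In that setting,
Gracar~\cite{Gracar} recently simplified the count to families of cells of one
scale at a time. His proof still uses bad events at all scales and loses
powers of the logarithm for $d\le2$. Our proof needs no mixing coupling and no
events other than the given ones; scales appear only in the deterministic
list. We do not treat Lipschitz surfaces.

The closest argument to ours is R\'ath's short proof~\cite{Rath} of the phase
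transition for the vacant set of random interlacements. From it we take the
plan of finding a spread-out set in a path by a binary recursion, bounding a
sum of Green functions over that set, and concluding by a union bound. Such
binary trees appear earlier in the work of Sznitman~\cite{Sznitman12}. Scales
whose ratio tends to $2$, which we need for $d\ge3$, were used by Popov and
Teixeira~\cite{PT}. Goswami, Rodriguez and Severo~\cite{GRS} coarse-grain
paths both by such trees and by concentric shells. Sorting Poisson paths by
their first visit to a set is basic to random interlacements~\cite{Sznitman10},
and Panizo and Mart\'inez~\cite{PM} have already related detection to
interlacements. What we add is the observation that this sorting decouples
arbitrary increasing events on a sparse set of space--time cells, and a
combination of trees and shells that loses no logarithm in any dimension.

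\subsection*{Organization of the paper}

Section~\ref{secthinning} contains the independence statement for sparse sets.
In Section~\ref{secperc} we state the general theorem, construct the list, and
prove the general theorem and Theorem~\ref{thmdensity}.
Theorem~\ref{thmdetection} is proved in Section~\ref{secdetection}. Apart from
textbook facts about Poisson point processes and Brownian motion, the only
outside result in the proofs is the uniqueness of the unbounded vacant
component, and it serves only for the inequality $\ltr\ge\lc$.

\section{Thinning of mobile nodes}\label{secthinning}

Following~\cite{Stauffer}, we let a cell look beyond its own boundary. Fix an
integer $\eta\ge1$. The \emph{super cube} of $z=(i,\tau)$ is
$X_z=\ell i+[0,\eta\ell]^d$, and its \emph{super interval} is
$[\tau\beta,(\tau+\eta)\beta]$. We say that $z$ \emph{sees} a node if the node
is in $X_z$ at time $\tau\beta$. Let $\Phi_z$ be the collection of the paths,
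during the super interval, of the nodes seen by $z$.

A finite set $A\subset\Z^{d+1}$ is \emph{$\delta$-sparse} if
\[
\sum_{z'\in A\setminus\{z\}}\|z-z'\|^{-d/2}\le\delta
\qquad\text{for every }z\in A.
\]

\begin{proposition}\label{prothinning}
Let $\varepsilon\in(0,1)$. There is $\delta\in(0,1)$, depending only on $d$,
$\varepsilon$, $\eta$ and $\beta/\ell^2$, with the following property. For
every $\delta$-sparse set $A$ of cells one can choose, using additional
randomness, subcollections $\Xi_z\subseteq\Phi_z$, $z\in A$, such that:
\begin{enumerate}
\item[\rm(i)] the $\Xi_z$ are independent;
\item[\rm(ii)] $\Xi_z$ consists of independent Brownian motions started from a
Poisson point process of intensity $(1-\varepsilon/2)\lambda$ on $X_z$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Brownian scaling we may take $\ell=1$. Since $(1+v)^{d/2}e^{-v/2}$ is
bounded for $v\ge0$, the heat kernel satisfies
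\[
p_s(u)=(2\pi s)^{-d/2}e^{-|u|^2/(2s)}\le C(d)\,(s+|u|^2)^{-d/2}.
\]
Let $z=(i,\tau)$ and $z'=(i',\tau')$ be cells with $\tau'<\tau$. For
$x\in X_z$ and $y\in X_{z'}$,
\[
\|z-z'\|\le(\tau-\tau')+\eta+|x-y|\le(\eta+2)(\tau-\tau')+|x-y|^2 .
\]
Hence there is $C_0=C_0(d,\eta,\beta)$ such that
\begin{equation}\label{eqkernel}
\int_{X_{z'}}p_{(\tau-\tau')\beta}(x-y)\,dy\le C_0\|z-z'\|^{-d/2}
\qquad\text{for all }x\in X_z.
\end{equation}
Take $\delta=\min\{\varepsilon/(2C_0),(2\eta)^{-d/2}\}$, and let $A$ be
$\delta$-sparse. Distinct cells of $A$ are at distance at least $2\eta$, so
those with the same time index have disjoint super cubes.

Call a node \emph{new at} $z=(i,\tau)\in A$ if it is seen by $z$ and by no
$(i',\tau')\in A$ with $\tau'<\tau$. This is a condition on the path of that
node alone, and no node is new at two cells. The nodes that are new at the
different cells of $A$ thus form independent Poisson point processes on path
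space.

For a Borel set $U\subseteq X_z$, the mean number of nodes in $U$ at time
$\tau\beta$ is $\lambda\operatorname{vol}(U)$. Since $\Pi_{\tau'\beta}$ has
intensity $\lambda$, the mean number of those that are not new at $z$ is at
most
\[
\sum_{z'\in A:\,\tau'<\tau}\lambda\int_U\int_{X_{z'}}
p_{(\tau-\tau')\beta}(x-y)\,dy\,dx
\le C_0\delta\lambda\operatorname{vol}(U)
\le\frac\varepsilon2\,\lambda\operatorname{vol}(U),
\]
by~\eqref{eqkernel}. So the positions at time $\tau\beta$ of the nodes that
are new at $z$ have intensity $\lambda f_z(x)\,dx$ on $X_z$, where
$1-\varepsilon/2\le f_z\le1$. Being new at $z$ depends only on the path up to
time $\tau\beta$. By the Markov property, the continuations of these paths
form a Poisson point process with intensity measure
$\lambda\int_{X_z}f_z(x)\PP_x\,dx$. Keep a continuation that starts at $x$
with probability $(1-\varepsilon/2)/f_z(x)$, independently of everything else.
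The kept paths, restricted to the super interval, form $\Xi_z$.
\end{proof}

\section{Space--time percolation}\label{secperc}

For each cell $z$, let $E_z$ be a measurable $\{0,1\}$-valued function of a
finite collection of paths over the super interval of $z$. We assume that
$E_z$ is \emph{increasing}, meaning that adding paths cannot decrease it. The
cell $z$ is \emph{bad} if $E_z(\Phi_z)=0$, and $K$ is the resulting bad
cluster of the origin.

Write $Q_a=[-a/2,a/2]^d$. A path is \emph{$a$-confined} if its displacement
from its starting point stays in $Q_a$ throughout the super interval. Let
$\nu_z(\mu,Q_a)$ be the probability that $E_z=1$ when the paths start from a
Poisson point process of intensity $\mu$ on $X_z$ and are independent Brownian
motions conditioned to be $a$-confined.

\begin{theorem}\label{thmgeneral}
Fix $d\ge1$, $\varepsilon\in(0,1)$, $\eta\ge1$ and the ratio $\beta/\ell^2$.
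There are $\alpha_0,c,R_0>0$, depending only on these quantities, such that
the following holds. Suppose that
\begin{equation}\label{eqw}
w\ge\sqrt{8\eta\frac{\beta}{\ell^2}\log\frac{4d}{\varepsilon}}
\end{equation}
and that, for some $\alpha\ge\alpha_0$,
\begin{equation}\label{eqalpha}
\nu_z\bigl((1-\varepsilon)\lambda,Q_{w\ell}\bigr)\ge1-e^{-\alpha}
\qquad\text{for every cell }z.
\end{equation}
Then, for every integer $R\ge R_0$,
\begin{equation}\label{eqradius}
\PP\bigl(\exists z\in K:\|z\|\ge R\bigr)\le\exp\bigl(-c\alpha\Psi(R)\bigr).
\end{equation}
Consequently, there are $c',t_0>0$, which may also depend on $\ell$, such that
for $t\ge t_0$,
\begin{equation}\label{eqbox}
\PP\bigl(\text{some cell of $K$ is not contained in }(-t,t)^d\times[0,t)\bigr)
\le\exp\bigl(-c'\alpha\Psi(t)\bigr).
\end{equation}
\end{theorem}

\begin{remark}
Theorem~3.1 of~\cite{Stauffer} assumes
$w^2\ge18\eta(\beta/\ell^2)\log(8d/\varepsilon)$, which implies~\eqref{eqw}.
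Besides~\eqref{eqalpha}, it assumes $\varepsilon^2\lambda\ell^d\ge\alpha_0$,
which we do not need. Its conclusion is~\eqref{eqbox} with the exponent
reduced by a power of $\log t$ for $d\le2$.
\end{remark}

\subsection{Sparse subsets of paths}\label{secsparse}

This subsection is deterministic. Let $L\ge0$ and $m\ge1$ be integers. A
family $\cA$ of subsets of $\Z^{d+1}$ is an \emph{$(L,m,\theta,h)$-list} if:
\begin{enumerate}
\item[(a)] every path from $0$ to a point of norm at least $L$ visits all
points of some member of $\cA$;
\item[(b)] every member of $\cA$ has $m$ points and is $\theta$-sparse;
\item[(c)] $\cA$ has at most $e^{hm}$ members.
\end{enumerate}
For example, $\{\{0\}\}$ is a $(0,1,0,0)$-list. The next lemma makes a new list
from an old one, using $b$ shells of width $L$ separated by gaps of width $g$.

\begin{lemma}\label{lemshells}
Suppose that an $(L,m,\theta,h)$-list exists, and let $b,g\ge1$ be integers.
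Then an $(L',bm,\theta',h')$-list exists, where
\[
L'=b(L+g),\qquad
\theta'=\theta+2m\sum_{j=1}^{b-1}(jg)^{-d/2},\qquad
h'=h+\frac{(d+1)\log(3L')}{m}.
\]
\end{lemma}

\begin{proof}
Let $\cA$ be the given list. For $0\le j<b$, define the shell
\[
S_j=\bigl\{z\in\Z^{d+1}:j(L+g)\le\|z\|\le j(L+g)+L\bigr\}.
\]
Let $\cA'$ consist of all sets $\bigcup_{j<b}(z_j+A_j)$ in which $z_j\in S_j$,
$A_j\in\cA$ and $z_j+A_j\subseteq S_j$ for every $j$.

Consider a path from $0$ to a point of norm at least $L'$. The norm changes by
at most one in each step. Stop the path when its norm first equals $j(L+g)+L$,
and keep the piece that begins at the last point $z_j$ of the stopped path
with norm $j(L+g)$. This piece stays in $S_j$ and ends at distance at least
$L$ from $z_j$. It therefore contains $z_j+A_j$ for some $A_j\in\cA$, which
proves~(a).

For $j\ne k$, the distance between $S_j$ and $S_k$ is at least
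$|j-k|(L+g)-L\ge|j-k|g$. A member of $\cA'$ has exactly $m$ points in each
shell. At one of its points in $S_j$, the sum that defines sparseness receives
at most $\theta$ from $S_j$ and at most $m(|j-k|g)^{-d/2}$ from $S_k$. This
proves~(b).

Finally, each pair $(z_j,A_j)$ can be chosen in at most $(3L')^{d+1}e^{hm}$
ways, which gives~(c).
\end{proof}

\begin{proposition}\label{prolist}
Let $\delta\in(0,1)$. There are $c_1,C_1,R_0>0$, depending only on $d$ and
$\delta$, such that for every integer $R\ge R_0$ there is an
$(R,N,\delta,C_1)$-list with $N\ge c_1\Psi(R)$.
\end{proposition}

\begin{proof}
We double the number of points until it is about $\log R$, and then apply
Lemma~\ref{lemshells} once with many shells. Below, $C$ denotes constants that
depend only on $d$ and $\delta$.

\emph{Doubling.} Choose $a\ge1$ so large that
$2a^{-d/2}\sum_{k\ge0}2^{-k/4}\le\delta/2$. Start from the $(0,1,0,0)$-list
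and apply Lemma~\ref{lemshells} repeatedly, with $b=2$ and with gaps
$g_k=\lceil a2^{5k/(2d)}\rceil$, $k=0,1,\dots$. After $n$ steps we have an
$(L_n,2^n,\theta_n,h_n)$-list, where
\begin{align*}
L_n&=\sum_{k<n}2^{n-k}g_k\le C2^{\gamma n}
 \qquad\text{with }\gamma=\max\{1,5/(2d)\},\\
\theta_n&=\sum_{k<n}2^{k+1}g_k^{-d/2}
 \le2a^{-d/2}\sum_{k<n}2^{-k/4}\le\delta/2,\\
h_n&=(d+1)\sum_{k<n}2^{-k}\log(3L_{k+1})\le C.
\end{align*}
The first line sums a geometric series of ratio $2^{5/(2d)-1}\ne1$. The third
line uses $\log(3L_{k+1})\le C(k+1)$, which follows from the first.

\emph{The last step.} Put $H=\sum_{u=1}^Ru^{-d/2}$, so that $R/H$ has order
$\Psi(R)$. Choose $n$ such that $m=2^n$ lies in $[\log R,2\log R)$, and set
\[
g=\lceil4mH/\delta\rceil,\qquad b=\lfloor R/(L_n+g)\rfloor.
\]
For $d=1$, $d=2$ and $d\ge3$, respectively, $m^{\gamma-1}$ equals $m^{3/2}$,
$m^{1/4}$ and $1$, while $H$ has order $\sqrt R$, $\log R$ and $1$. In every
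case $m^{\gamma-1}\le CH$, and so $L_n+g\le CmH=o(R)$. For large $R$ it
follows that $b\ge1$ and
\[
N:=bm\ge\frac{R}{CH}\ge c_1\Psi(R).
\]
Apply Lemma~\ref{lemshells} to the $(L_n,m,\theta_n,h_n)$-list with these $b$
and $g$. We have $L'\le R$, so the new list satisfies (a) with $R$ in place of
$L'$. Also, $h'\le h_n+(d+1)\log(3R)/\log R\le C_1$. Finally, since
$u\mapsto u^{-d/2}$ is decreasing and $bg\le R$,
\[
\theta'=\theta_n+\frac{2m}{g}\sum_{j=1}^{b-1}g\,(jg)^{-d/2}
\le\frac\delta2+\frac{2mH}{g}\le\delta.\qedhere
\]
\end{proof}

\subsection{Completing the proofs of Theorems~\ref{thmgeneral}
and~\ref{thmdensity}}

\begin{proof}[Proof of Theorem~\ref{thmgeneral}]
Take $\delta$ from Proposition~\ref{prothinning}. Let $A$ be a $\delta$-sparse
set of cells, and let $\Xi_z$, $z\in A$, be the collections given by that
proposition. By~\eqref{eqexit} and~\eqref{eqw}, a Brownian motion is
$w\ell$-confined with probability at least
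\[
1-2d\exp\Bigl(-\frac{w^2\ell^2}{8\eta\beta}\Bigr)\ge1-\frac\varepsilon2.
\]
So the $w\ell$-confined paths of $\Xi_z$ are independent conditioned Brownian
motions, started from a Poisson point process of constant intensity at least
$(1-\varepsilon/2)^2\lambda\ge(1-\varepsilon)\lambda$. Thin them independently
to intensity exactly $(1-\varepsilon)\lambda$. We obtain independent
collections $\Xi_z'\subseteq\Phi_z$, each with the law used to define
$\nu_z((1-\varepsilon)\lambda,Q_{w\ell})$. Since $E_z$ is increasing,
\eqref{eqalpha} gives
\begin{equation}\label{eqproduct}
\PP(\text{all cells of $A$ are bad})
\le\prod_{z\in A}\PP\bigl(E_z(\Xi_z')=0\bigr)\le e^{-\alpha|A|}.
\end{equation}

Now take the $(R,N,\delta,C_1)$-list of Proposition~\ref{prolist}, and set
$\alpha_0=2C_1$. If $K$ contains a cell of norm at least $R$, then a path of
bad cells leads from $0$ to that cell, so some member of the list consists of
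bad cells. Members that contain a point with negative time index cannot occur,
and~\eqref{eqproduct} applies to all the others. Hence
\[
\PP\bigl(\exists z\in K:\|z\|\ge R\bigr)\le e^{C_1N}e^{-\alpha N}
\le e^{-\alpha N/2}\le\exp\bigl(-c_1\alpha\Psi(R)/2\bigr),
\]
which is~\eqref{eqradius}. For~\eqref{eqbox}, take
$R=\lfloor t/(2\max\{\ell,\beta\})\rfloor$. Every cell of norm less than $R$
is contained in $(-t,t)^d\times[0,t)$, and $\Psi(R)$ has order $\Psi(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmdensity}]
Use Theorem~\ref{thmgeneral} with $\eta=1$, with $\varepsilon/2$ in place of
$\varepsilon$, and with any admissible $w$. Let $E_z=1$ when there are at
least $(1-\varepsilon)\lambda\ell^d$ paths. Since
$1-\varepsilon\le(1-\varepsilon/2)^2$, the bound~\eqref{eqchernoff} for a
Poisson variable of mean $(1-\varepsilon/2)\lambda\ell^d$ shows
that~\eqref{eqalpha} holds with $\alpha=\varepsilon^2\lambda\ell^d/16$. This
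exceeds $\alpha_0$ for large $\lambda$. Now apply~\eqref{eqbox} with $t/2$ in
place of $t$.
\end{proof}

\section{Detection}\label{secdetection}

\subsection{High intensity}

The passage from cells to detection is the one in~\cite{Stauffer}.

\begin{proof}[Proof of Theorem~\ref{thmdetection}, except for $\ltr\ge\lc$]
Take $\eta=w=1$, $\varepsilon=1/2$, $\ell=r/(2\sqrt d)$ and
$\beta=\ell^2/(8\log(8d))$, so that~\eqref{eqw} holds. Let $E_z=1$ when at
least one path is $\ell$-confined. Then~\eqref{eqalpha} holds with
$\alpha=\lambda\ell^d/2$, and we put $\ltr'=2\alpha_0/\ell^d$.

If a cell is not bad, then during its whole time interval some node is within
distance $3\ell\sqrt d/2<r$ of every point of its cube. Suppose that $\xi$
avoids detection during $[0,t]$. Then every cell that meets the graph
$\{(\xi(s),s):0\le s\le t\}$ is bad. These cells are closed, finite in number,
and cover a connected set, and cells that intersect have indices at distance
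at most one. So they are all joined to $(0,0)$ by paths of bad cells. One of
them contains $(\xi(t),t)$, and is thus not contained in
$(-t,t)^d\times[0,t)$. Now~\eqref{eqbox} gives~\eqref{eqdetection}.

Adding nodes can only hurt the target, so $\rho$ is nonincreasing. Therefore
$\ltr=\inf\{\lambda>0:\rho(\lambda)=0\}$ separates the two phases, and
$\ltr\le\ltr'<\infty$.
\end{proof}

\subsection{Low intensity}

The inequality $\ltr\ge\lc$ is justified briefly in the introduction
of~\cite{Stauffer}. For completeness we give a full proof, which is
independent of the preceding sections. We use the following theorem of Meester
and Roy~\cite{MR}: the vacant region of a Poisson Boolean model in $\R^d$
almost surely has at most one unbounded component. Below the critical
intensity it has exactly one, by ergodicity. As in~\cite{BMW}, we compare a
short interval of time with a static model that has slightly larger
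parameters.

\begin{lemma}\label{lemfreeze}
If $\lambda<\lc$, there is $\Delta>0$ such that
$\bigcap_{0\le s\le\Delta}V_s$ almost surely contains an unbounded connected
set.
\end{lemma}

\begin{proof}
Choose $a,\mu>0$ so small that $r'=r+2a\sqrt d$ satisfies
$(\lambda+\mu)(r')^d<\lc r^d$. By scaling, the balls of radius $r'$ around a
Poisson point process of intensity $\lambda+\mu$ almost surely leave an
unbounded vacant component. It suffices to cover everything detected during
$[0,\Delta]$ by such balls.

Partition $\R^d$ into a grid of half-open cubes of side $a$. For a node with
path $\omega$, let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first time
$s>\sigma_j$ with $\|\omega(s)-\omega(\sigma_j)\|=a$. Let $n$ be the largest
index with $\sigma_n\le\Delta$. Call the node \emph{slow} if $n=0$. The
starting points of the slow nodes form a Poisson point process of intensity at
most $\lambda$, and the balls of radius $r'$ around them cover all that these
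nodes detect during $[0,\Delta]$.

If $n\ge1$, the \emph{itinerary} of the node is the sequence
$I=(I_0,\dots,I_n)$ of cubes containing
$\omega(\sigma_0),\dots,\omega(\sigma_n)$. The indices of consecutive cubes
are at distance at most one. Let $G_I$ be the event that some node has
itinerary $I$. These events are independent of one another and of the slow
nodes. If $\sigma_n\le\Delta$, at least half of the $n$ independent increments
$\sigma_{j+1}-\sigma_j$, $j<n$, are at most $2\Delta/n$. By~\eqref{eqexit},
\[
\PP(G_I)\le\lambda a^d\,2^n\bigl(2d\,e^{-a^2n/(4\Delta)}\bigr)^{n/2},
\qquad\text{so}\qquad
q_I:=\PP(G_I)^{1/(n+1)}\le Ce^{-a^2n/(16\Delta)},
\]
where $C$ depends only on $\lambda$, $a$ and $d$.

Enlarge the probability space so that $G_I=G_{I,0}\cap\dots\cap G_{I,n}$,
where the events $G_{I,j}$ have probability $q_I$ and are independent of one
another and of the slow nodes. (For each $I$, sample them from their
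conditional law given the indicator of $G_I$.) \emph{Mark} a cube $S$ if
$G_{I,j}$ occurs for some pair $(I,j)$ with $I_j=S$. Different cubes use
different pairs, so they are marked independently, each with probability at
most
\[
\sum_{n\ge1}(n+1)3^{dn}\,Ce^{-a^2n/(16\Delta)}.
\]
For small $\Delta$ this is less than $1-e^{-\mu a^d}$. We can then construct a
Poisson point process of intensity $\mu$, independent of the slow nodes, with
a point in every marked cube. If a node is not slow, all cubes of its
itinerary are marked, so it stays within distance $2a\sqrt d$ of this process
during $[0,\Delta]$. Adding this process to the starting points of the slow
nodes gives the required cover.
\end{proof}

\begin{proof}[Proof that $\ltr\ge\lc$]
Let $\lambda<\lc$ and take $\Delta$ from Lemma~\ref{lemfreeze}. By
stationarity, the following holds almost surely for every integer $j\ge0$. The
set $V_{j\Delta}$ has a unique unbounded component $U_j$, and some unbounded
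connected set is vacant throughout $[j\Delta,(j+1)\Delta]$. Pick a point $x_j$
in the latter set. By uniqueness, $x_j\in U_j\cap U_{j+1}$.

With positive probability, the point $x_{-1}=0$ lies in $U_0$. On this event,
each open connected set $U_j$ contains a curve from $x_{j-1}$ to $x_j$. The
curve is compact, so it remains vacant during $[j\Delta,j\Delta+s_j]$ for some
$s_j\in(0,\Delta]$. The target runs along the curve during this time and then
waits at $x_j$ until time $(j+1)\Delta$. It is never detected, so
$\rho(\lambda)>0$. This completes the proof of Theorem~\ref{thmdetection}.
\end{proof}

\section*{Appendix: Standard estimates}

If $B$ is a standard Brownian motion in $\R^d$ started at the origin, the
reflection principle and a union bound over the $2d$ directions give
\begin{equation}\label{eqexit}
\PP\Bigl(\max_{0\le s\le T}\|B_s\|\ge a\Bigr)\le2d\,e^{-a^2/(2T)}
\qquad\text{for }a,T>0.\tag{A.1}
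\end{equation}
If $Y$ is a Poisson variable of mean $\mu$, the Chernoff bound reads
\begin{equation}\label{eqchernoff}
\PP\bigl(Y\le(1-u)\mu\bigr)\le e^{-u^2\mu/2}
\qquad\text{for }0<u<1.\tag{A.2}
\end{equation}

\end{document}
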